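\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ldet}{ldet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\T}{\mathsf{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\RE}{\mathcal{D}}
\newcommand{\Fan}{\mathcal{F}_t}
\newcommand{\Pn}{\mathcal{P}(n,s,t)}
\newcommand{\zent}{z_{\mathrm{ent}}}
\newcommand{\fent}{f_{\mathrm{ent}}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

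\begin{document}

\title[An entropy relaxation and sharp gaps for GMESP]{An entropy relaxation and sharp worst-case gaps\\ for the generalized maximum-entropy sampling problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \emph{generalized maximum-entropy sampling problem} (GMESP), one seeks an order-$s$ principal submatrix of a covariance matrix for which the sum of the logarithms of the $t$ greatest eigenvalues is largest. Ponte, Anstreicher, Fampa and Lee introduced the generalized linx (glinx) bound and proved that, suitably scaled, it dominates the spectral bound.

We give one convex relaxation, based on quantum relative entropy, that dominates glinx for all scale factors at once, both generalized NLP-Id bounds, and the generalized factorization bound and its augmentation. It can be better than every mixture of these bounds by an amount linear in the order of the matrix. We then determine its worst-case distance from the optimum, which for $s\ge 22t$ is exactly $t\log(s/t)$. For smaller $s$, we determine it to within $te^{-(s-t)/(2t)}$. The same guarantees hold for the generalized factorization bound, and deterministic algorithms find the corresponding submatrices. Finally, assuming the Small-Set Expansion Hypothesis and $\mathrm{P}\ne\mathrm{NP}$, no polynomial-time upper bound or algorithm has a guarantee of $t(\log(s/t)-\epsilon)$, for any fixed ratio $s/t>1$ and any $\epsilon>0$.
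\end{abstract}

\maketitle

\section{Introduction}

Fix a symmetric positive-semidefinite matrix $C$ of order $n$, put $N:=\{1,\dots,n\}$, and fix integers $s,t$ with $0<t\le\rank(C)$ and $t\le s<n$. Write $S(x)$ for the support of a vector $x$. Given linear side constraints $Ax\le b$, the \emph{constrained generalized maximum-entropy sampling problem} is
\begin{equation}\tag{CGMESP}\label{CGMESP}
z:=\max\Big\{\textstyle\sum_{\ell=1}^t\log\lambda_\ell(C_{S(x),S(x)})~:~\e^\T x=s,~Ax\le b,~x\in\{0,1\}^n\Big\}.
\end{equation}
Without side constraints it is called GMESP. In statistical terms, we observe $s$ of $n$ Gaussian variables, and we want the $t$ leading principal components of those variables to have large variances. The case $t=s$ is maximum-entropy sampling (MESP), the case $t=\rank(C)$ is 0/1 D-optimality, and the case $t=1$ is sparse PCA.

Branch-and-bound for \ref{CGMESP} needs upper bounds on $z$. Several are available, and the known theory mostly compares them with one another. We give a relaxation that dominates them, and we determine how far from $z$ it can be.

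\medskip
\noindent{\bf Brief literature review.}
The problem and its spectral bounds are due to \cite{Wil98,LL20}. The generalized factorization bound $z_\Gamma$ of \cite{PFL26} extends a relaxation of \cite{Nik15}. Our starting point is \cite{PAFL26}, which uses a matrix variable to carry the linx bound \cite{Ans20} and the NLP-Id bound \cite{AFLW99} over to \ref{CGMESP}. It proves that scaled glinx dominates the spectral bound, and that g-scaled glinx dominates the Lagrangian spectral bound. Since then, \cite{MFLP26} has extended the augmented factorization bound of \cite{Li25} to GMESP, and has shown it to be incomparable with the spectral bound. For MESP, \cite{SK26} shows that scaled linx dominates the average of the factorization bound and its complement; that result is the closest precursor of Theorem~\ref{thm:dom}.

As for guarantees relative to $z$, \cite{Nik15} gives $z_\Gamma-z\le t$ for $s=t$ (also see \cite{LX23}), and rescaling turns this into $z_\Gamma-z\le t\log(s/t)+t$ for all $s$. When $s=t$, an error of order $t$ is unavoidable unless $\mathrm P=\mathrm{NP}$ \cite{DEFM15}. For $t=1$, \cite{CPR16} shows that no constant error is achievable under the Small-Set Expansion Hypothesis, without a matching rate. In numerical linear algebra, the product of the leading singular values is known as the projective volume; see \cite{Osi18} for local searches. We know of no earlier sharp guarantee for GMESP in terms of $s/t$.

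\medskip
\noindent{\bf Organization and contributions.}
In Section~\ref{sec:relax}, we define the \emph{entropy bound} $\zent$ and show that it comes from an exact convex relaxation. In Section~\ref{sec:compare}, we strengthen the dominance theorems of \cite{PAFL26}: $\zent$ dominates all of the bounds for \ref{CGMESP} named above, and the improvement can be linear in $n$. In Section~\ref{sec:gap}, we prove for GMESP that
\[
z\le \zent\le z_\Gamma\le z+t\log(s/t)\qquad\text{whenever } s\ge 22t,
\]
and that the same holds for every $s$ with an extra term of at most $te^{-(s-t)/(2t)}$. In Section~\ref{sec:opt}, we show that $t\log(s/t)$ cannot be improved. This is unconditional for a natural class of extended-variable relaxations, and conditional on the Small-Set Expansion Hypothesis for arbitrary polynomial-time methods. Section~\ref{sec:outlook} lists what remains open. Two constructions are deferred to Appendices~\ref{app:strict} and~\ref{app:frames}.

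\medskip
\noindent{\bf Notation.}
We write $\e$ for an all-ones vector, $\e_U$ for the indicator vector of a set $U$, $\ldet$ for the logarithm of the determinant, and $\bullet$ for the trace inner product. The eigenvalues of a symmetric matrix $M$ are $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and $\lmax,\lmin$ are the extreme eigenvalues of $C$. For a scalar $\delta$, the matrix $M\vee\delta$ is obtained from $M$ by replacing each eigenvalue $\lambda$ with $\max\{\lambda,\delta\}$. We set $a_+:=\max\{a,0\}$ and $\Fan:=\{X:0\preceq X\preceq I,~\tr X=t\}$. In running times, an eigendecomposition counts as one operation.

\section{A relative-entropy relaxation of \ref{CGMESP}}\label{sec:relax}

In this section and the next, $C$ is positive definite; see Remark~\ref{rem:singular} for the singular case. By \cite[Sections 2 and 3]{PAFL26}, $z$ is the maximum of $\ldet(U^\T CU)$ over the feasible $x$ and the matrices $U\in\mathbb R^{n\times t}$ with $U^\T U=I$ whose rows outside $S(x)$ vanish. For every such pair, $(x,UU^\T)$ lies in the convex set
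\[
\Pn:=\big\{(x,X):x\in[0,1]^n,~\e^\T x=s,~0\preceq X\preceq\Diag(x),~\tr X=t,~\|X_{i\cdot}\|_2\le x_i~(i\in N)\big\}.
\]

\subsection{Relative entropy and the $\Gamma$-function}
For $Q,B\succeq0$, the \emph{quantum relative entropy} is $\RE(Q\|B):=\tr\big(Q(\log Q-\log B)\big)$, with value $+\infty$ unless the range of $Q$ lies in that of $B$. It is jointly convex, lower semicontinuous, positively homogeneous, orthogonally invariant, and nonincreasing in $B$ (see \cite{Lin74,Car10}). Convexity and homogeneity give, for $0\preceq Q\preceq I$ and $B,B'\succeq 0$,
\begin{equation}\label{eq:sub}
-\RE(Q\|B)-\RE(I-Q\|B')\le-\RE(I\|B+B')=\ldet(B+B').
\end{equation}
Averaging over conjugations by diagonal sign matrices shows that $\RE$ does not increase when both arguments are replaced by their diagonal parts.

Let $M\succeq0$ have eigenvalues $\nu_1\ge\dots\ge\nu_n$, and put $\nu_0:=+\infty$. By \cite[Lemma 13]{Nik15}, there is a unique $\iota\in\{0,\dots,t-1\}$ with
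\begin{equation}\label{eq:iota}
\nu_\iota>\bar\nu\ge\nu_{\iota+1},\qquad\text{where }\bar\nu:=\tfrac1{t-\iota}\textstyle\sum_{\ell>\iota}\nu_\ell .
\end{equation}
Put $y_\ell:=\max\{\nu_\ell,\bar\nu\}$. For $\psi\ge0$, the augmented $\Gamma$-function of \cite{Li25,MFLP26} is
\[
\Gamma^+_t(M;\psi):=\textstyle\sum_{\ell=1}^t\log(\psi+y_\ell),\qquad\text{and}\qquad\Gamma_t(M):=\Gamma_t^+(M;0).
\]
If $\rank(M)\le t$, then $y_\ell=\nu_\ell$ for $\ell\le t$.

\begin{lemma}\label{lem:Gamma}
We have $\Gamma_t^+(M;\psi)=\max_{Q\in\Fan}-\RE(Q\|\psi Q+M)$. In particular, $\Gamma_t^+$ is concave and nondecreasing in $M$.
\end{lemma}

\begin{proof}
If $\psi=\bar\nu=0$, then $\rank(M)<t$ and both sides are $-\infty$. Otherwise, assume that $M=\Diag(\nu)$, and let $q:=\diag(Q)$. Passing to diagonal parts, and bounding the logarithm by its tangent at $\psi+y_\ell$, we get
\[
-\RE(Q\|\psi Q+M)\le\sum_\ell q_\ell\log\Big(\psi+\frac{\nu_\ell}{q_\ell}\Big)\le\sum_\ell q_\ell\Big(\log(\psi+y_\ell)-\frac{y_\ell}{\psi+y_\ell}\Big)+\sum_\ell\frac{\nu_\ell}{\psi+y_\ell}.
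\]
The coefficient of $q_\ell$ on the right is a nondecreasing function of $y_\ell$, so the right side is largest at $q_1=\dots=q_t=1$. By \eqref{eq:iota}, the last sum equals $\sum_{\ell\le t}y_\ell/(\psi+y_\ell)$. Hence the right side is at most $\Gamma_t^+(M;\psi)$. This value is attained by the diagonal $Q$ with $q_\ell=\nu_\ell/y_\ell$ if $\bar\nu>0$, and with $q_1=\dots=q_t=1$ if $\bar\nu=0$.
\end{proof}

\subsection{The entropy bound}
Let $F:=(C-\lmin I)^{1/2}$ and $\bar F:=(C^{-1}-\lmax^{-1}I)^{1/2}$. For $X\in\Fan$, let $\fent(X)$ be the largest $\zeta$ for which there is a $Q\in\Fan$ with
\begin{subequations}\label{eq:ent}
\begin{align}
\zeta&\le-\RE\big(Q\,\|\,C^{1/2}XC^{1/2}\big),\label{eq:enta}\\
\zeta&\le\ldet C-\RE\big(I-Q\,\|\,C^{-1/2}(I-X)C^{-1/2}\big),\label{eq:entb}\\
\zeta&\le\Gamma_t^+\big(FXF;\lmin\big),\label{eq:entc}\\
\zeta&\le\ldet C+\Gamma_{n-t}^+\big(\bar F(I-X)\bar F;\lmax^{-1}\big).\label{eq:entd}
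\end{align}
\end{subequations}
We define the \emph{entropy bound} as
\begin{equation}\tag{ent}\label{ent}
\zent:=\max\{\fent(X):Ax\le b,~(x,X)\in\Pn\}.
\end{equation}
By Lemma~\ref{lem:Gamma}, this is a conic program with four relative-entropy cones, for which self-concordant barriers are available \cite{FS23}. It has no scale factor to tune.

The main new ingredient is that \eqref{eq:enta} and \eqref{eq:entb} share the same $Q$. Constraints \eqref{eq:entc} and \eqref{eq:entd} are the known augmentation, written in terms of $X$ and $I-X$.

\begin{theorem}\label{thm:exact}
The function $\fent$ is concave on $\Fan$, and $\fent(UU^\T)=\ldet(U^\T CU)$ whenever $U^\T U=I_t$. Hence \ref{ent} is an exact convex relaxation, and $z\le\zent$.
\end{theorem}

\begin{proof}
The constraints \eqref{eq:ent} are jointly convex in $(\zeta,X,Q)$, which gives concavity. Let $X=UU^\T$ and $I-X=VV^\T$, with $V^\T V=I_{n-t}$. Jacobi's identity says that
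\[
\theta:=\ldet(U^\T CU)=\ldet C+\ldet(V^\T C^{-1}V).
\]
The matrices $C^{1/2}XC^{1/2}$ and $C^{-1/2}(I-X)C^{-1/2}$ have ranks $t$ and $n-t$, and their product is zero. So if $Q$ projects onto the range of the first, then $I-Q$ projects onto the range of the second. For this $Q$, the right sides of \eqref{eq:enta} and \eqref{eq:entb} equal $\theta$. The matrices in \eqref{eq:entc} and \eqref{eq:entd} have ranks at most $t$ and $n-t$, so those right sides also equal $\theta$.
\end{proof}

\begin{remark}
A factorization-type bound for the companion formulation is asked for in \cite[Section 4.2]{PAFL26}. By Lemma~\ref{lem:Gamma}, constraint \eqref{eq:entb} alone supplies one, with objective $\ldet C+\Gamma_{n-t}(C^{-1/2}(I-X)C^{-1/2})$.
\end{remark}

\section{Bound comparisons}\label{sec:compare}

Let $H:=(I-C/\lmax)^{1/2}$ and $G:=(C/\lmin-I)^{1/2}$. The scaled glinx bound, the GNLP-Id bound and its companion \cite{PAFL26} are obtained from \ref{ent} by replacing $\fent$ with, respectively,
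\begin{align*}
f_\gamma(X)&:=\tfrac12\big(\ldet(\gamma CXC+I-X)-t\log\gamma\big)\qquad(\gamma>0),\\
f_{\rm Id}(X)&:=\ldet(I-HXH)+t\log\lmax,\\
\bar f_{\rm Id}(X)&:=\ldet(I+GXG)+t\log\lmin .
\end{align*}
The generalized factorization bound $z_\Gamma$ and its augmentation maximize $\Gamma_t(C^{1/2}\Diag(x)C^{1/2})$ and $\Gamma_t^+(F\Diag(x)F;\lmin)$ over $x\in[0,1]^n$ with $\e^\T x=s$ and $Ax\le b$. Here $\lmin$ is the best augmentation parameter \cite{MFLP26}. The spectral bound is $\sum_{\ell\le t}\log\lambda_\ell(C)$.

\begin{theorem}\label{thm:dom}
At every $(x,X)\in\Pn$, the value $\fent(X)$ is at most each of
\[
\inf_{\gamma>0}f_\gamma(X),\quad f_{\rm Id}(X),\quad\bar f_{\rm Id}(X),\quad\Gamma_t(C^{1/2}\Diag(x)C^{1/2}),\quad\Gamma_t^+(F\Diag(x)F;\lmin).
\]
Hence $\zent$ dominates the five corresponding bounds and the spectral bound.
\end{theorem}

\begin{proof}
Let $(\zeta,Q)$ satisfy \eqref{eq:ent}. We have $\RE(Q\|\gamma B)=\RE(Q\|B)-t\log\gamma$. Adding \eqref{eq:enta} and \eqref{eq:entb}, and applying \eqref{eq:sub}, we obtain
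\[
2\zeta+t\log\gamma\le\ldet C+\ldet\big(\gamma C^{1/2}XC^{1/2}+C^{-1/2}(I-X)C^{-1/2}\big)=\ldet(\gamma CXC+I-X).
\]
So $\zeta\le f_\gamma(X)$ for every $\gamma$.

Next, Lemma~\ref{lem:Gamma} and \eqref{eq:sub} with $B':=\psi(I-Q)$ give, for $\psi>0$,
\[
\Gamma_t^+(M;\psi)\le\ldet(\psi I+M)-(n-t)\log\psi .
\]
Applied to \eqref{eq:entc}, this is $\zeta\le\bar f_{\rm Id}(X)$. Applied to \eqref{eq:entd}, with $n-t$ in place of $t$, it gives
\[
\zeta\le\ldet C+\ldet(C^{-1}-\bar FX\bar F)+t\log\lmax=f_{\rm Id}(X),
\]
because $C^{1/2}\bar F=H$. The last two inequalities follow from \eqref{eq:enta}, \eqref{eq:entc}, Lemma~\ref{lem:Gamma}, and $X\preceq\Diag(x)$. Finally, for $\gamma=\lambda_t(C)^{-2}$, the glinx bound is at most the spectral bound \cite[Section 4.3]{PAFL26}.
\end{proof}

Because the comparison is pointwise, it survives generalized scaling. For a positive vector $\Upsilon=(\gamma_i)$, let $\zent^\Upsilon$ be obtained by forming $\fent$ from $\Diag(\Upsilon)C\Diag(\Upsilon)$, and subtracting $2\sum_iX_{ii}\log\gamma_i$ from the objective. The g-scaled glinx bound is obtained from $f_1$ in the same way.

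\begin{corollary}
We have $z\le\zent^\Upsilon$. Moreover, $\zent^\Upsilon$ dominates the g-scaled glinx bound with vector $\Upsilon$, and the g-scaled factorization bound with vector $(\gamma_i^2)$. For a suitable $\Upsilon$, it dominates the Lagrangian spectral bound.
\end{corollary}

\begin{proof}
The validity proof in \cite[Section 6.1]{PAFL26} exhibits a feasible $(x,X)$, with $X$ a projection, at which the g-scaled glinx objective is at least $z$. At projections, that objective agrees with ours, by Theorem~\ref{thm:exact}. The next two claims follow from Theorem~\ref{thm:dom}, taking $\diag(X)$ as the auxiliary variable of the g-scaled factorization bound. The last claim holds because it holds for g-scaled glinx \cite[Section 6.1]{PAFL26}.
\end{proof}

\begin{remark}\label{rem:double}
When $t=s$, we have $X=\Diag(x)$, and the projection $Q$ in the proof of Theorem~\ref{thm:exact} is unaffected by diagonal scaling. So \eqref{eq:enta} and \eqref{eq:entb} may be scaled by different vectors. In \eqref{eq:enta}, replace $x_i$ by $\gamma_ix_i$ and subtract $\sum_ix_i\log\gamma_i$. In \eqref{eq:entb}, replace $1-x_i$ by $\mu_i(1-x_i)$ and subtract $\sum_i(1-x_i)\log\mu_i$. By \eqref{eq:sub}, the result dominates linx with its two terms scaled separately, as in the double scaling of \cite{SK26}.
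\end{remark}

\begin{remark}\label{rem:singular}
For singular $C$, the entropy bound of $C+\sigma I$ is valid for every $\sigma>0$. By upper semicontinuity, its limit superior as $\sigma\downarrow0$ is at most the glinx, GNLP-Id and factorization bounds of $C$.
\end{remark}

One can always dominate several relaxations by \emph{mixing} them \cite{CFLL21}, that is, by maximizing the pointwise minimum of their objectives. The shared variable $Q$ does strictly more, even for MESP.

\begin{theorem}\label{thm:strict}
There is a $\kappa>0$ with the following property. For each power of two $n\ge8$, there is a positive-definite instance with $s=t=n/2$ and no side constraints for which $\zent\le z_{\rm mix}-\kappa n$. Here $z_{\rm mix}$ mixes all of the objectives listed in Theorem~\ref{thm:dom}, the complementary factorization objective and its augmentation, and linx under all double scalings.
\end{theorem}

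\begin{proof}
See Appendix~\ref{app:strict}.
\end{proof}

\section{Worst-case gaps for GMESP}\label{sec:gap}

From now on there are no side constraints. We first observe that the gap of scaled glinx is not bounded by any function of $s$ and $t$.

\begin{example}
Let $t:=1$ and $C:=I+\e\e^\T$, so that $z=\log(s+1)$. The point $x:=(s/n)\e$, $X:=I/n$ lies in $\Pn$, and $CXC\succeq\e\e^\T$. So for every $\gamma$,
\[
2f_\gamma(X)\ge\log\big(\gamma n(1-1/n)^{n-1}\big)-\log\gamma\ge\log n-1.\eqno\clubsuit
\]
\end{example}

The entropy bound behaves differently. It is enough to treat $z_\Gamma\ge\zent$, and for this $C$ may be singular.

\begin{theorem}\label{thm:gap}
Let $C\succeq0$, $0<t\le\rank(C)$ and $t\le s<n$.
\begin{enumerate}
\item[\rm($i$)] We have $z_\Gamma-z\le t\log(s/t)+e^{-(s-t)/(2t)}\log(t^t/t!)$.
\item[\rm($ii$)] If $s\ge22t$, then $z_\Gamma-z\le t\log(s/t)$.
\end{enumerate}
In both cases, a deterministic algorithm finds a feasible solution that meets the stated guarantee up to an additional $\epsilon t$, in time polynomial in the input length and $1/\epsilon$.
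\end{theorem}

Note that $\log(t^t/t!)\le t$, and that it vanishes for $t=1$.

Let $v_1,\dots,v_n$ be the columns of $C^{1/2}$. For $S\subseteq N$, put
\[
M_S:=\textstyle\sum_{i\in S}v_iv_i^\T,\qquad g(S):=\sum_{\ell\le t}\log\lambda_\ell(M_S).
\]
Then $g$ is nondecreasing under inclusion, and it is the GMESP objective when $|S|=s$. So it suffices to find a good set with $|S|\le s$. Let $\hat x$ attain $z_\Gamma$, and put $z^*:=z_\Gamma-t\log(s/t)$. The following lemma is a form of weak duality for the factorization bound \cite{Nik15,PFL26}.

\begin{lemma}\label{lem:cert}
For $E\succ0$ and $w_i:=v_i^\T E^{-1}v_i$, we have
$z^*\le\sum_{\ell\le t}\log\lambda_\ell(E)+t\log\big(\frac1s\sum_{i}\hat x_iw_i\big)$.
\end{lemma}

\begin{proof}
Define $\nu$ and $y$ as in \eqref{eq:iota} for $M:=\sum_i\hat x_iv_iv_i^\T$. Then
\[
\textstyle\sum_i\hat x_iw_i=E^{-1}\bullet M\ge\sum_{\ell\le n}\nu_\ell/\lambda_\ell(E)\ge\sum_{\ell\le t}y_\ell/\lambda_\ell(E).
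\]
The first inequality is von Neumann's trace inequality. The second holds because $1/\lambda_\ell(E)$ is nondecreasing in $\ell$, while the $\nu_\ell$ with $\ell>\iota$ are at most $\bar\nu$ and sum to $(t-\iota)\bar\nu$. Now apply the AM--GM inequality, and recall that $z_\Gamma=\sum_{\ell\le t}\log y_\ell$.
\end{proof}

\subsection{Arbitrary $s$}
We round as in \cite{Nik15}, and then add indices greedily.

\begin{lemma}\label{lem:step}
Suppose that $\lambda_t(M_S)>0$. Let $j\notin S$ and $w:=v_j^\T\big(M_S\vee\lambda_t(M_S)\big)^{-1}v_j$. Then $g(S\cup\{j\})\ge g(S)+\frac12\log w$.
\end{lemma}

\begin{proof}
Let the columns of $W$ be $t-1$ leading orthonormal eigenvectors of $M_S$, and let $\Lambda:=W^\T M_SW$. Write $v_j=Wp+q$ with $W^\T q=0$. Then $w=a+a'$, where $a:=p^\T\Lambda^{-1}p$ and $a':=\|q\|^2/\lambda_t(M_S)$.

By Poincar\'e separation, $e^{g(S\cup\{j\})}$ is at least the determinant of the compression of $M_S+v_jv_j^\T$ to any $t$-dimensional subspace. For the span of $W$ and a $t$-th eigenvector, this determinant is at least $(1+a)e^{g(S)}$. For the span of $W$ and $q$ (if $q\neq0$), it is at least $\det(\Lambda)\|q\|^2=a'e^{g(S)}$. Finally, $\max\{1+a,a'\}\ge(1+w)/2\ge\sqrt w$.
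\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}($i$)]
Given $x\ge0$ with $\e^\T x=t$, the deterministic rounding of \cite{Nik15} finds in polynomial time a set $S$ with $|S|=t$ and
\[
g(S)\ge\Gamma_t\big(\textstyle\sum_ix_iv_iv_i^\T\big)-\log(t^t/t!).
\]
For $x:=(t/s)\hat x$, this says that the deficit $\Delta:=z^*-g(S)$ is at most $\log(t^t/t!)$.

While $\Delta>0$ and $|S|<s$, let $E:=M_S\vee\lambda_t(M_S)$, and choose $j$ to maximize $w_j=v_j^\T E^{-1}v_j$. Lemma~\ref{lem:cert} gives $t\log w_j\ge\Delta>0$. For $i\in S$, we have $v_iv_i^\T\preceq E$, and so $w_i\le1$. Hence $j\notin S$. By Lemma~\ref{lem:step}, inserting $j$ reduces the deficit to at most $(1-\frac1{2t})\Delta$. There is room for $s-t$ insertions, and the result follows. For the algorithm, a near-optimal $\hat x$ suffices, because Lemma~\ref{lem:cert} applies equally to any feasible point and its objective value.
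\end{proof}

\subsection{Removing the error term}
Part ($ii$) needs an argument with no loss at all, because Theorem~\ref{thm:frame} will show that there is no slack. We use a local search. Local searches on the determinant are analyzed by duality in \cite{MSTX19,LX23}, and a related greedy search for ellipsoidal certificates appears in \cite{IMOR20}. Our potential differs in being linear on small eigenvalues. For $M\succeq0$, let
\[
\Phi(M):=\textstyle\sum_\ell h(\lambda_\ell(M)),\qquad h(\lambda):=\begin{cases}\lambda,&\lambda\le1;\\1+\log\lambda,&\lambda\ge1.\end{cases}
\]

\begin{lemma}\label{lem:pot}
Let $M\succeq0$ and $B:=M\vee1$. Write $v=p+q$, where $p$ is the projection of $v$ onto the span of the eigenvectors of $M$ with eigenvalues at most $\frac34$. Let $\alpha:=\|p\|^2$ and $\beta:=q^\T B^{-1}q$.
\begin{enumerate}
\item[\rm($i$)] We have $\Phi(M+vv^\T)-\Phi(M)\ge\min\{\alpha+\frac34\beta,\frac14\}$.
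\item[\rm($ii$)] If $vv^\T\preceq M$ and $\alpha+\frac54\beta\le\frac3{16}$, then $\Phi(M)-\Phi(M-vv^\T)\le\alpha+\frac54\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Phi(M)=\ldet B+B^{-1}\bullet M$ and $B^{-1}\preceq I$. So the tangent inequality for $\ldet$ at $B$ gives
\begin{equation}\label{eq:var}
\Phi(M)\ge\ldet(M+Z)-\tr Z+n\qquad\text{for all }Z\succeq0,
\end{equation}
with equality at $Z=B-M$.

Let $\sigma\in\{1,-1\}$, and suppose that $\alpha\le\frac14$. Then $Z:=B-M-\sigma pp^\T\succeq0$, and
\[
(M+\sigma vv^\T)+Z=B+\sigma(pq^\T+qp^\T+qq^\T).
\]
We have $Bp=p$ and $p^\T B^{-1}q=0$. After congruence by $B^{-1/2}$, the last matrix is therefore the identity except for one block
$\left(\begin{smallmatrix}1&\sigma\sqrt{\alpha\beta}\\\sigma\sqrt{\alpha\beta}&1+\sigma\beta\end{smallmatrix}\right)$.
Applying \eqref{eq:var} to $M+\sigma vv^\T$, we get
\begin{equation}\label{eq:diff}
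\Phi(M+\sigma vv^\T)-\Phi(M)\ge\sigma\alpha+\log(1+u)\ge\sigma\alpha+\frac u{1+u},\qquad u:=\beta(\sigma-\alpha),
\end{equation}
provided that $u>-1$.

\smallskip\noindent($i$): Because $\Phi$ is nondecreasing, we may shrink $v$ so that $\alpha+\frac34\beta\le\frac14$. Then $(1-\alpha)(1-\frac34\beta)\ge\frac34$. For $\sigma=1$, this gives $u/(1+u)\ge\frac34\beta$.

\smallskip\noindent($ii$): Here $(1+\alpha)(1+\frac54\beta)\le(1+\frac3{32})^2<\frac54$. For $\sigma=-1$, this gives $1+u>\frac45(1+\alpha)$, and so $u/(1+u)\ge-\frac54\beta$.
\end{proof}

Fix $\epsilon\in(0,\frac13]$ and $c:=\frac3{16}$. Given a set $S$ and a \emph{level} $\delta\in(0,\lmax]$, let $\alpha_i,\beta_i$ be the quantities of Lemma~\ref{lem:pot} for $M:=(c/\delta)M_S$ and $v:=\sqrt{c/\delta}\,v_i$. A \emph{run at level $\delta$} starts from $S=\emptyset$ and repeatedly applies the first of these rules that is applicable.
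\begin{enumerate}
\item If some $i\in S$ has $\alpha_i+\frac54\beta_i<c$, delete it.
\item If $|S|=11t$, stop; the run is \emph{full}.
\item If some $j\notin S$ has $\alpha_j+\frac34\beta_j>(1+\epsilon)c$, insert it.
\item Otherwise stop; the run is \emph{saturated}.
\end{enumerate}
Let $\chi(u):=u$ for $u\le4$, and $\chi(u):=7$ for $u>4$.

\begin{lemma}\label{lem:run}
A run stops after $O\big(t\epsilon^{-1}(1+\log(\lmax/\delta))\big)$ steps. Let $S$ be its output.
\begin{enumerate}
\item[\rm($i$)] If the run is full, then $\sum_{\ell\le11t}\chi(\lambda_\ell(M_S)/\delta)\ge11t$.
\item[\rm($ii$)] If the run is saturated, then $v_j^\T(\frac13M_S\vee\delta)^{-1}v_j\le1+\epsilon$ for all $j\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantity $\Phi((c/\delta)M_S)-c|S|$ starts at $0$, and it never exceeds $11t(1+\log(\lmax/\delta))$. By Lemma~\ref{lem:pot}, a deletion does not decrease it, and an insertion increases it by at least $\epsilon c$. This bounds the number of steps. Note that the threshold $\frac34$ for $(c/\delta)M_S$ is the threshold $4\delta$ for $M_S$.

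\smallskip\noindent($i$): Sum the inequalities $(\alpha_i+\frac54\beta_i)/c\ge1$ over $i\in S$. On the left, an eigenvalue $\lambda\le4\delta$ of $M_S$ contributes $\lambda/\delta$. Any other eigenvalue contributes $\frac5{4c}\min\{c\lambda/\delta,1\}<7$. Also, $\rank(M_S)\le11t$.

\smallskip\noindent($ii$): Regard $(\alpha_j+\frac34\beta_j)/c$ as a quadratic form in $v_j$. It is diagonal in an eigenbasis of $M_S$. Its coefficient at an eigenvalue $\lambda\le4\delta$ is $1/\delta$, and at $\lambda>4\delta$ it is $\frac34/\max\{c\lambda,\delta\}\ge3/\lambda$. In both cases, it is at least $1/\max\{\lambda/3,\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}($ii$)]
Fix a set $T$ with $|T|=t$ and $\lambda_t(M_T)>0$. Make runs at the levels $\delta_m:=\lmax(1+\epsilon)^{-m}$, for $m=0,1,\dots$. The run at $\delta_0$ is saturated, because $\|v_j\|^2\le\lmax$. Stop at the first $m\ge1$ for which the run is full or $\delta_m\le\lambda_t(M_T)$; this $m$ is polynomial in the input length and $1/\epsilon$. Put $\delta:=\delta_m$.

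Let $S_1$ be the output of the last run if it is full, and let $S_1:=T$ otherwise. Let $S_2$ be the output of the preceding run, which is saturated. Then $S:=S_1\cup S_2$ has $|S|\le22t\le s$. We show that
\begin{equation}\label{eq:goal}
g(S)\ge z^*-2t\log(1+\epsilon).
\end{equation}
There are finitely many sets, so the theorem follows on letting $\epsilon\downarrow0$.

Write $\lambda_\ell:=\lambda_\ell(M_S)$, and define
\[
\delta':=\max\{\delta,\lambda_t\},\qquad u_\ell:=\min\{3,\lambda_\ell/\delta'\},\qquad\xi:=\textstyle\sum_{\ell\le t}(u_\ell-1)_+\le2t .
\]
Note that $u_\ell\le1$ for $\ell\ge t$. We first claim that
\begin{equation}\label{eq:surplus}
\textstyle\sum_{\ell\le t}\log u_\ell\ge\xi/22 .
\end{equation}
By concavity, $\log u\ge\frac12(u-1)\log3$ on $[1,3]$. This proves \eqref{eq:surplus} when $\lambda_t\ge\delta$.

If instead $\lambda_t<\delta$, then the last run was full and $\delta'=\delta$. Because $\chi$ is nondecreasing and $M_{S_1}\preceq M_S$, Lemma~\ref{lem:run}($i$) gives $\sum_{\ell\le11t}(\chi(\lambda_\ell/\delta)-1)\ge0$. A term with $\ell\le t$ is at most $3(u_\ell-1)_+$, and each of the other $10t$ terms is at most $u_t-1$. Hence
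\[
1-u_t\le\frac{3\xi}{10t}\le\frac35 .
\]
On $[\frac25,1]$, we have $\log u\ge-\frac53(1-u)\log\frac52$. So the negative terms in \eqref{eq:surplus} total at least $-\frac12\xi\log\frac52$. The whole sum is thus at least $\frac12\xi\log\frac65\ge\xi/22$, which proves the claim.

Now apply Lemma~\ref{lem:cert} with $E:=\frac13M_{S_2}\vee\delta'$. Because $M_{S_2}\preceq M_S$, we have
\[
\lambda_\ell(E)\le\max\{\lambda_\ell/3,\delta'\}=\lambda_\ell/u_\ell\qquad(\ell\le t).
\]
For $j\notin S_2$, Lemma~\ref{lem:run}($ii$) at level $(1+\epsilon)\delta$ gives $w_j\le(1+\epsilon)^2$. For $i\in S_2$, the numbers $w_i$ form the diagonal of the matrix $(v_i^\T E^{-1}v_{i'})_{i,i'\in S_2}$. The $\ell$-th eigenvalue of that matrix is $\min\{3,\lambda_\ell(M_{S_2})/\delta'\}\le u_\ell$. The diagonal is majorized by the spectrum, so $\sum_{i\in S_2}(w_i-1)_+\le\xi$. Using $\hat x\in[0,1]^n$ and $\e^\T\hat x=s$, we conclude that $\sum_i\hat x_iw_i\le(1+\epsilon)^2s+\xi$. Therefore
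\[
z^*\le g(S)-\textstyle\sum_{\ell\le t}\log u_\ell+2t\log(1+\epsilon)+t\xi/s .
\]
As $t/s\le1/22$, inequality \eqref{eq:goal} follows from \eqref{eq:surplus}.
\end{proof}

\section{On the optimality of $t\log(s/t)$}\label{sec:opt}

Both results of this section use tight frames whose vectors are nearly orthogonal.

\begin{lemma}\label{lem:frame}
Let $p\ge q\ge1$ be integers, and let $d\ge\max\{4,p^2\}$ be a power of four. There are unit vectors $\varphi_{r,y}\in\mathbb R^{qd}$, for $1\le r\le p$ and $1\le y\le d$, with the following properties:
\begin{itemize}
\item $\sum_{r,y}\varphi_{r,y}\varphi_{r,y}^\T=(p/q)I$;
\item vectors with the same $r$ are mutually orthogonal;
\item $|\varphi_{r,y}^\T\varphi_{r',y'}|\le d^{-1/2}$ whenever $r\ne r'$.
\end{itemize}
For fixed $p$ and $q$, they can be computed to any precision in polynomial time.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:frames}.
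\end{proof}

\subsection{The case of relaxations over $\Pn$}
Call a concave function $f$ on $\Fan$ \emph{admissible} if $f(UU^\T)\ge\ldet(U^\T CU)$ whenever $U^\T U=I_t$. By Theorems~\ref{thm:exact} and~\ref{thm:dom}, the functions $\fent$, $f_\gamma$, $f_{\rm Id}$ and $\bar f_{\rm Id}$ are admissible.

\begin{theorem}\label{thm:frame}
For all $s\ge t\ge1$ and $\epsilon>0$, there is a positive-definite $C$ such that every admissible $f$ satisfies
\[
\max\{f(X):(x,X)\in\Pn\}\ge z+t\log(s/t)-\epsilon .
\]
\end{theorem}

\begin{proof}
Let $C_0$ be the Gram matrix of the $n=sd$ vectors of Lemma~\ref{lem:frame}, with $(p,q):=(s,t)$, and let $C:=C_0+I/d$. By Gershgorin's theorem, $z\le t\log(1+1/d+s/\sqrt d)$, which is at most $\epsilon$ for large $d$.

The matrix $\Pi:=(t/s)C_0$ is a projection of rank $td$, so $(x,X):=(\e/d,\Pi/d)$ lies in $\Pn$. Moreover, $X$ is the average of $d$ rank-$t$ projections $UU^\T\preceq\Pi$, and each of these has $U^\T CU\succeq(s/t)I$. By concavity, $f(X)\ge t\log(s/t)$.
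\end{proof}

Together with Theorems~\ref{thm:dom} and~\ref{thm:gap}, this determines the worst case.

\begin{corollary}
If $s\ge22t$ or $t=1$, then
\[
\sup(\zent-z)=\sup(z_\Gamma-z)=t\log(s/t),
\]
where the suprema range over all $n>s$ and all positive-definite $C$ of order $n$. For arbitrary $s\ge t$, both suprema lie between $t\log(s/t)$ and $t\log(s/t)+te^{-(s-t)/(2t)}$.
\end{corollary}

\subsection{The case of arbitrary polynomial-time methods}
The \emph{Small-Set Expansion Hypothesis} (SSEH) of \cite{RS10} asserts that for every $\eta>0$, there is a $\mu\in(0,1)$ for which the following problem is NP-hard. The input is a regular graph on a vertex set $V$, with normalized adjacency matrix $P$, and $m:=\mu|V|$. The task is to distinguish between two cases:
\begin{itemize}
\item[] \textsc{Yes}: some $U\subseteq V$ with $|U|=m$ has $\e_U^\T P\e_U\ge(1-\eta)m$;
\item[] \textsc{No}: every $U\subseteq V$ with $|U|=m$ has $\e_U^\T P\e_U\le\eta m$.
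\end{itemize}

\begin{theorem}\label{thm:hard}
Assume SSEH. For every rational $\rho>1$ and every $\epsilon>0$, it is NP-hard to distinguish
\[
z>t(\log\rho-\epsilon/2)\qquad\text{from}\qquad z\le\epsilon t/2,
\]
on positive-definite GMESP instances with $s=\rho t$. Hence, unless $\mathrm P=\mathrm{NP}$, no polynomial-time upper bound, and no polynomial-time algorithm, is always within $t(\log\rho-\epsilon)$ of $z$ on these instances.
\end{theorem}

Taking several neighbors of a common vertex is a familiar device in reductions from SSEH (see \cite{RST12,Man18}). We combine it with tight frames to obtain the exact constant.

\begin{proof}
Write $\rho=p/q$. Choose a rational $\sigma$ with $0<\sigma<\min\{1,\epsilon/8\}$. Then choose a power of two $D\ge p$ with $\sqrt{5p\rho/D}\le\epsilon/8$. Finally, choose $\eta>0$ with $\eta\le D^{-21}/8$ and $\eta\log(\rho/\sigma)<\epsilon/2$.

We may assume that $m\ge2$, and that the degree $\Delta\ge4$ of the graph is a power of four. To arrange the latter, start from an instance with parameter $\eta/2$, take equally many parallel copies of each edge, and add loops making up at most an $\eta/2$ fraction of each degree. Put $d:=\Delta^D$.

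\medskip\noindent\emph{Construction.}
A \emph{star} $\omega$ consists of a center in $V$ and an ordered list of $D$ edges at that center, with repetition allowed. Let $u_1(\omega),\dots,u_D(\omega)$ be the other ends of these edges. Each vertex is the center of $d$ stars. By regularity, for each pair $(u,i)$ there are also exactly $d$ stars with $u_i(\omega)=u$; number them by $y_i(\omega)\in\{1,\dots,d\}$.

Take one copy of $\mathbb R^{qd}$ for each pair $(u,i)$, and work in their orthogonal sum. Let $\varphi^{(u,i)}_{r,y}$ be the vectors of Lemma~\ref{lem:frame} in copy $(u,i)$, and let $\mathsf H$ be a $\pm1$ Hadamard matrix of order $D$. The GMESP indices are the triples $j=(\omega,r,a)$, with $1\le r\le p$ and $1\le a\le D$. Define the unit vectors
\[
v_j:=\frac1{\sqrt D}\sum_{i=1}^D\mathsf H_{ai}\,\varphi^{(u_i(\omega),\,i)}_{r,\,y_i(\omega)} .
\]
Summing first over $a$ cancels the cross terms, and so $\sum_jv_jv_j^\T=\rho I$. Hence the Gram matrix $C_0$ of the $v_j$ has unit diagonal and satisfies $C_0^2=\rho C_0$. By rounding the entries of $C_0+2\sigma I$, we compute a rational $C$ with
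\[
C_0+\sigma I\preceq C\preceq C_0+3\sigma I .
\]
We have $n=|V|dpD$, and we set $s:=mdpD$ and $t:=mdqD$.

\medskip\noindent\emph{The \textsc{Yes} case.}
Let $S$ consist of the $s$ indices whose stars are centered in $U$. The copies $(u,i)$ with $u\in U$ span a space of dimension $t$. The compression of $\sum_{j\in S}v_jv_j^\T$ to this space has eigenvalues $\theta_1,\dots,\theta_t\in[0,\rho]$, and its trace is $dpD\,\e_U^\T P\e_U\ge(1-\eta)\rho t$. By Poincar\'e separation and the concavity of the logarithm,
\[
z\ge\sum_{\ell\le t}\log(\theta_\ell+\sigma)\ge\sum_{\ell\le t}\Big(\frac{\theta_\ell}\rho\log\rho+\Big(1-\frac{\theta_\ell}\rho\Big)\log\sigma\Big)\ge t\Big(\log\rho-\eta\log\frac\rho\sigma\Big)>t\Big(\log\rho-\frac\epsilon2\Big).
\]

\medskip\noindent\emph{The \textsc{No} case.}
First note that, for $K\ge1$ and $Y\subseteq V$,
\begin{equation}\label{eq:sse}
|Y|\le Km\quad\Longrightarrow\quad\e_Y^\T P\e_Y\le2K^2\eta m .
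\end{equation}
If $|Y|\le m$, this follows by enlarging $Y$. Otherwise, it follows by averaging over the $m$-subsets of $Y$, because each pair is retained with probability at least $1/(2K^2)$.

Fix any set $S$ of $s$ indices. The \emph{bucket} $(u,i)$ is the set of the $dpD$ indices with $u_i(\omega)=u$. Call it \emph{heavy} if it contains more than $dp/D$ elements of $S$. For each $i$, the buckets partition the indices, so at most $D^2m$ of them are heavy. Hence the set $U$ of vertices that have a heavy bucket satisfies $|U|\le D^3m$. Call an index \emph{bad} if $u_i(\omega)\in U$ for at least two values of $i$.

To count the bad indices, let $\pi:=P\e_U$ and $W:=\{u:\pi_u>D^{-6}\}$. The entries of $\pi$ lie in $[0,1]$ and sum to $|U|$, so $|U\cup W|\le2D^9m$. By \eqref{eq:sse},
\[
\textstyle\sum_u\pi_u^2\le D^{-6}|U|+\e_W^\T P\e_U\le D^{-3}m+8D^{18}\eta m\le2D^{-3}m .
\]
Among the $dpD$ indices centered at $u$, the fraction that are bad is at most $\binom D2\pi_u^2$. So there are at most $s/D$ bad indices.

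Now we bound the off-diagonal part of each row of $(C_0)_{S,S}$. For every index $j$, the full row of $C_0$ has squared norm $\rho\le p$. Suppose that $j=(\omega,r,a)$ is not bad, and let $j'=(\omega',r',a')\ne j$. If $r'=r$, then $v_j^\T v_{j'}=0$; this follows from Lemma~\ref{lem:frame} if $\omega'\ne\omega$, and from the orthogonality of the rows of $\mathsf H$ if $\omega'=\omega$. If $r'\neq r$, then
\[
|v_j^\T v_{j'}|\le\frac{|\{i:u_i(\omega)=u_i(\omega')\}|}{D\sqrt d}.
\]
At most one of the $D$ buckets containing $j$ is heavy. By the triangle inequality,
\[
\Big(\sum_{j'\in S\setminus\{j\}}(v_j^\T v_{j'})^2\Big)^{1/2}\le\frac{\sqrt{dpD}+D\sqrt{dp/D}}{D\sqrt d}=2\sqrt{p/D}.
\]
Adding over the rows gives $\|(C_0)_{S,S}-I\|_F^2\le4ps/D+ps/D$. Finally, $\log\lambda\le\lambda-1$ and the Cauchy--Schwarz inequality give
\[
\sum_{\ell\le t}\log\lambda_\ell(C_{S,S})\le3\sigma t+\sqrt t\,\|(C_0)_{S,S}-I\|_F\le t\big(3\sigma+\sqrt{5p\rho/D}\big)\le\epsilon t/2 .\qedhere
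\]
\end{proof}

\section{Outlook}\label{sec:outlook}

The constant $22$ in Theorem~\ref{thm:gap} is not optimized. It cannot be lowered to $1$ unless $\mathrm P=\mathrm{NP}$, by the hardness of the case $s=t$ \cite{DEFM15}. We do not know the least ratio $s/t$ beyond which the worst-case gap equals $t\log(s/t)$.

Theorem~\ref{thm:hard} depends on SSEH, and we have not obtained it from $\mathrm P\ne\mathrm{NP}$ alone. It concerns a fixed ratio $s/t$ with $t$ growing. When $t$ is small, better guarantees are possible by other methods; see \cite{CPR16} for $t=1$. By Theorem~\ref{thm:frame}, an admissible objective can achieve them only over a smaller set than $\Pn$.

Finally, we have made no numerical experiments. Whether the strength of \ref{ent} repays the cost of its relative-entropy cones within branch-and-bound remains to be tested.

\appendix

\section{Proof of Theorem~\ref{thm:strict}}\label{app:strict}

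Let $\hat q\in\mathbb R^n$ consist of $n/8$ copies of $(1,\frac34,\frac34,\frac12,\frac12,\frac14,\frac14,0)$. For a large $L$, put
\[
\lambda_i:=\begin{cases}L,&\hat q_i=1;\\1/L,&\hat q_i=0;\\\hat q_i^{1/4}(1-\hat q_i)^{-3/4},&\text{otherwise}.\end{cases}
\]
Let $C:=\mathsf H\Diag(\lambda)\mathsf H^\T$, where $\mathsf H$ is now the Sylvester--Hadamard matrix of order $n$, normalized to be orthogonal. Identify $N$ with a vector space over the field of two elements. Its translations act transitively on $N$, and the matrices that commute with all of them are exactly those diagonalized by $\mathsf H$.

Because $t=s$, we have $X=\Diag(x)$ on $\Pn$. Averaging over the translations shows that \ref{ent} has an optimal solution with $X=I/2$ and $Q=\mathsf H\Diag(q)\mathsf H^\T$, where $q\in[0,1]^n$ and $\e^\T q=n/2$. At such a point, the right sides of \eqref{eq:enta} and \eqref{eq:entb} are
\[
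R_1(q):=\sum_iq_i\log\frac{\lambda_i}{2q_i},\qquad R_2(q):=\sum_i\big(q_i\log\lambda_i-(1-q_i)\log(2(1-q_i))\big).
\]
Hence $\zent\le\max_q\frac14(R_1+3R_2)$.

Take $n=8$ first, and subtract $\log L$ from all objective values. Let $\mathcal Q$ be the face on which $q_1=1$ and $q_8=0$. On $\mathcal Q$, the functions $R_1$ and $R_2$ no longer depend on $L$. Off $\mathcal Q$, both carry the term $-(1-q_1+q_8)\log L$. By compactness, as $L\to\infty$, the maximum of $\frac14(R_1+3R_2)$ tends to its maximum over $\mathcal Q$.

The vectors $\hat q$ and $\e-\hat q$ have the same entries, so $R_1(\hat q)=R_2(\hat q)=:\theta$. For $2\le i\le7$, up to constants that do not depend on $i$,
\[
\partial_iR_1(\hat q)=-\tfrac34\log\big(\hat q_i(1-\hat q_i)\big),\qquad\partial_iR_2(\hat q)=\tfrac14\log\big(\hat q_i(1-\hat q_i)\big).
\]
So $\hat q$ maximizes the concave function $R_1+3R_2$ on $\mathcal Q$, and $\zent\le\theta+o(1)$. On the other hand, $\hat q_i(1-\hat q_i)$ is not constant. So $\hat q$ is not stationary on $\mathcal Q$ for any of $R_1$, $R_2$ and $\frac12(R_1+R_2)$. Each of these therefore has a maximum over $\mathcal Q$ of at least $\theta+\kappa'$, for some $\kappa'>0$ independent of $L$.

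Now evaluate the mixed objectives at $x=\e/2$, for any $q\in\mathcal Q$.
\begin{itemize}
\item By \eqref{eq:sub}, every $f_\gamma$ is at least $\frac12(R_1(q)+R_2(q))$.
\item The double-scaled linx objective is convex in the logarithms of its scaling vectors, by the Cauchy--Binet formula, and it is invariant under the translations. So constant scaling vectors are best, and these give some $f_\gamma$.
\item By Lemma~\ref{lem:Gamma}, the factorization objective and its complement are at least $R_1(q)$ and $R_2(q)$.
\item Both augmentation parameters equal $1/L$. So, again by Lemma~\ref{lem:Gamma}, the augmented objectives are at least $R_1(q)-o(1)$ and $R_2(q)-o(1)$.
\item By the proof of Theorem~\ref{thm:dom}, $\bar f_{\rm Id}$ and $f_{\rm Id}$ are at least the respective augmented objectives.
\end{itemize}
Thus $z_{\rm mix}\ge\theta+\kappa'-o(1)$. Fix $L$ so that our two estimates differ by at least $\kappa'/2$.

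For general $n$, use $n/8$ copies of each $q$ in the lower estimates. By concavity, the maximum of $R_1+3R_2$ is also attained at a vector of this form. Both estimates are then multiplied by $n/8$, and the theorem holds with $\kappa:=\kappa'/16$.\qed

\section{Proof of Lemma~\ref{lem:frame}}\label{app:frames}

We use a standard family of mutually unbiased bases (compare \cite{CCKS97}). Let $\mathbb K$ be the field with $\sqrt d$ elements, and let $\Tr$ be its trace to the field of two elements. Identify the values of $r$ with distinct elements of $\mathbb K$, and identify $\{1,\dots,d\}$ with $\mathbb K^2$. Define $b_{r,y}\in\mathbb R^d$ by
\[
b_{r,y}(\xi,\zeta):=d^{-1/2}(-1)^{\Tr(r\xi\zeta+y_1\xi+y_2\zeta)}\qquad(\xi,\zeta\in\mathbb K).
\]
For fixed $r$, these vectors form an orthonormal basis, by the orthogonality of characters. For $r\ne r'$, summing first over $\zeta$ in $b_{r,y}^\T b_{r',y'}$ leaves only the one $\xi$ with $(r+r')\xi=y_2+y_2'$. So this inner product is $\pm d^{-1/2}$.

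By the Schur--Horn theorem, there is a projection of order $p$ and rank $q$ with constant diagonal $q/p$, and its entries may be taken to be algebraic. Equivalently, there are unit vectors $g_1,\dots,g_p\in\mathbb R^q$ with $\sum_rg_rg_r^\T=(p/q)I$. The vectors $\varphi_{r,y}:=g_r\otimes b_{r,y}$ have the required properties.\qed

\end{document}
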